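\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of two bounds on the set $A(A+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones and Roche-Newton proved that the set $A(A+1)=\{a(b+1):a,b\in A\}$ has at least $|A|^{57/56-o(1)}$ elements when $A\subseteq\mathbb{F}_p$ and $|A|<p^{1/2}$, and at least $|A|^{24/19-o(1)}$ elements when $A\subset\mathbb{R}$ is finite.

We give a short, self-contained proof of both results, the first with the exponent $5/4$. It uses one auxiliary polynomial and one Wronskian, followed in the real case by H\"older's inequality. No incidence theorem or sumset inequality is assumed.
\end{abstract}

\section{Introduction}

The notations $Y\ll X$ and $X\gg Y$ stand for $Y\leq CX$ with $C$ an absolute constant. The letter $F$ denotes a field and $p$ its characteristic, with the convention that $p=\infty$ in characteristic zero.

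Sum-product estimates, which go back to Erd\H{o}s and Szemer\'edi \cite{ES} for the integers and to Bourgain, Katz and Tao \cite{BKT} for $\mathbb{F}_p$, show that additive and multiplicative structure are hard to combine. Bourgain \cite{bourgain} studied the related problem of finding a single function of two variables that expands every small set. For the function $x(y+1)$, Garaev and Shen \cite{GS} obtained the exponent $106/105-o(1)$ in $\mathbb{F}_p$ and $5/4$ in $\mathbb{R}$. The two main theorems of Jones and Roche-Newton \cite{JRN} sharpen these as follows, up to logarithmic factors:
\begin{align}
|A(A+1)|&\gg |A|^{57/56} &&\text{for } A\subseteq\mathbb{F}_p \text{ with } |A|<p^{1/2},\label{eq:jrn1}\\
|A(A+1)|&\gg |A|^{24/19} &&\text{for finite } A\subset\mathbb{R}.\label{eq:jrn2}
\end{align}
Their proof of (\ref{eq:jrn1}) uses partial sumsets, covering lemmata and the Pl\"unnecke--Ruzsa inequality. Their proof of (\ref{eq:jrn2}) is unrelated, and quotes the Szemer\'edi--Trotter theorem and an energy inequality of Li \cite{Li}.

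Larger exponents have since been derived from incidence theorems, see for example \cite{warren,SW}. Recently Lewko \cite{lewko} proved a Szemer\'edi--Trotter theorem over every field, and Miao and Xie \cite{MX} independently did so over $\mathbb{F}_p$. A two-page proof followed in \cite{twopage}. From Lewko's theorem, Yao Zhi \cite{zhi} deduces the exponent $5/4$ in a few lines, and $49/38-o(1)$ with more work, in both of the above settings. The shortest route to (\ref{eq:jrn1}) and (\ref{eq:jrn2}) that we know of in the literature thus begins by proving the full Szemer\'edi--Trotter theorem.

We show that this can be avoided. The lines that arise from $A(A+1)$ fall into large parallel classes, and such lines can be counted by counting the roots of a polynomial in one variable. This leads to direct proofs of the following two results, which contain (\ref{eq:jrn1}) and (\ref{eq:jrn2}). The exponents themselves are not new.

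\begin{theorem}\label{theorem:finite}
If $A\subseteq\mathbb{F}_p$ and $|A|<p^{1/2}$, then $|A(A+1)|\gg|A|^{5/4}$.
\end{theorem}

\begin{theorem}\label{theorem:real}
If $A\subset\mathbb{R}$ is finite and nonempty, then
$$|A(A+1)|\gg |A|^{24/19}(1+\log|A|)^{-5/19}.$$
\end{theorem}

Both theorems are trivial when $|A|\leq2$. Otherwise, deleting $0$ and $-1$ from $A$ affects only the constants. So we assume from now on that $A$ is nonempty and $0,-1\notin A$, and we write
$$n=|A|,\qquad S=A(A+1),\qquad M=|S|.$$
Then $0\notin S$ and $M\geq n$. Theorem \ref{theorem:finite} is proved in Section \ref{section:finite} and Theorem \ref{theorem:real} in Section \ref{section:real}.

\section{The finite field case}\label{section:finite}

As in the argument of Elekes \cite{elekes}, which Garaev and Shen adapted to $A(A+1)$, a small set $S$ gives a small set of points with many rich lines. We construct a polynomial $G(x,y,z)$ such that $G(x,y,d)$ vanishes on every rich line of slope $d$. The equations of parallel lines have the same leading part, so each parallel class gives the leading part of $G(x,y,d)$ a root of high multiplicity. A Wronskian shows that this cannot happen for many $d$.

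The slope variable $z$, the condition (\ref{eq:contact}) below and the degree bound that follows it all appear in Lewko's proof \cite{lewko}. He makes his polynomial vanish on the lines and deduces (\ref{eq:contact}) at the points. He then needs a reduction to squarefree polynomials, a passage to the field $F(z)$, a B\'ezout-type bound in two variables and a separate count of exceptional points. We argue from the points to the lines, in the manner of Stepanov's method \cite{HBK}, and taking leading parts lets the Wronskian replace all four steps.\footnote{The full text of \cite{twopage} was not available to us, so we make no comparison with the steps of that proof.}

Section \ref{section:roots} contains the Wronskian estimate and Section \ref{section:lines} the bound on rich lines, both over an arbitrary field. Section \ref{section:proof} deduces Theorem \ref{theorem:finite}.

\subsection{Bounding multiple roots}\label{section:roots}

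The following lemma and its proof are classical. The argument was used for subspace designs by Guruswami and Kopparty \cite{GK}, and it also appears in recent work on incidences and distances by Pham, Shen, Tran and Xue \cite{PSTX}.

\begin{lemma}\label{theorem:wronskian}
Let $k,q,N$ be positive integers with $k\leq q$ and $N\leq p$. Let $V\subseteq F[y]$ be a vector space of dimension at most $k$ whose members have degree less than $N$. Suppose that, for each of $m$ distinct elements $d\in F$, some nonzero member of $V$ is divisible by $(y-d)^q$. Then $m(q-k)\leq kN$.
\end{lemma}

\begin{proof}
We may assume $V\neq\{0\}$. Choose a basis $g_1,\ldots,g_h$ of monic polynomials with degrees $e_1<\dots<e_h$, and form the Wronskian
$$W=\det\big(g_i^{(j)}\big)_{1\leq i\leq h,\ 0\leq j<h}.$$
Its degree is at most $kN$, and its coefficient of $y^{e_1+\dots+e_h-\binom h2}$ is
$$\det\big(e_i(e_i-1)\cdots(e_i-j+1)\big)=\det\big(e_i^{\,j}\big)=\prod_{i<i'}(e_{i'}-e_i).$$
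This is nonzero in $F$ because $e_h<p$. So $W\neq0$.

A change of basis multiplies $W$ by a nonzero constant. If we use a basis containing a multiple of $(y-d)^q$, then a whole row of the matrix is divisible by $(y-d)^{q-k}$. Hence $(y-d)^{q-k}$ divides $W$ for each of the $m$ values of $d$, and $m(q-k)\leq\deg W\leq kN$.
\end{proof}

\subsection{Bounding rich parallel lines}\label{section:lines}

\begin{proposition}\label{theorem:lines}
Let $P\subseteq F^2$ and $D\subseteq F$ be finite, and let $k,q,t$ be positive integers with
$$4|P|\leq kt^2,\qquad kt\leq p,\qquad k\leq\min(|D|,q).$$
Suppose that for every $d\in D$ there are $q$ distinct lines of slope $d$, each containing at least $t$ points of $P$. Then
$$(|D|-k)(q-k)\leq k^2t.$$
\end{proposition}

\begin{proof}
Put $N=kt$. We look for a nonzero $G\in F[x,y,z]$, of total degree less than $N$ in $x,y$ and of degree less than $k$ in $z$, such that
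\begin{equation}\label{eq:contact}
u^k \text{ divides } G(x_0+u,\,y_0+zu,\,z) \text{ in } F[u,z]\quad\text{for all }(x_0,y_0)\in P.
\end{equation}
In this substitution each new factor $z$ comes with a factor $u$, so the coefficient of $u^j$ has degree less than $k+j$ in $z$. Thus (\ref{eq:contact}) amounts to at most $2k^2|P|\leq kN^2/2$ homogeneous linear equations in the $kN(N+1)/2$ coefficients of $G$, and a nonzero solution exists.

Let $y=dx+c$ be one of the given lines. Setting $z=d$ and $u=x-x_0$ in (\ref{eq:contact}) shows that $(x-x_0)^k$ divides $G(x,dx+c,d)$ for at least $t$ values of $x_0$. This polynomial has degree less than $kt$, so it is zero. Therefore $G(x,y,d)$ is divisible by $y-dx-c$, and so by the product of the $q$ distinct factors of this form that belong to the slope $d$.

Let $G^*$ be the sum of the terms of $G$ whose total degree in $x,y$ is largest. For $d\in D$, the polynomial $G^*(x,y,d)$ is either zero or the leading homogeneous part of $G(x,y,d)$. In both cases it is divisible by $(y-dx)^q$. Now set $x=1$ and write
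$$f(y,z)=G^*(1,y,z)=\sum_{j=0}^{k-1}f_j(y)z^j,$$
which is nonzero since $G^*$ is homogeneous in $x,y$. For every $d\in D$, the polynomial $f(y,d)$ is divisible by $(y-d)^q$ and lies in the span $V$ of $f_0,\ldots,f_{k-1}$. It is zero for fewer than $k$ values of $d$, as $f$ has degree less than $k$ in $z$. Lemma \ref{theorem:wronskian} gives $(|D|-k)(q-k)\leq kN=k^2t$.
\end{proof}

\subsection{Proving Theorem \ref{theorem:finite}}\label{section:proof}

Let $P=\{(1/s,\,s'/s):s,s'\in S\}$, so that $|P|=M^2$. For $c,d\in A$, the line
$$y=d\left(x+\frac1{c+1}\right)$$
contains the $n$ points of $P$ given by $s=a(c+1)$ and $s'=d(a+1)$ with $a\in A$. For each slope $d\in A$ there are $n$ such lines.

Put $k=\lceil4M^2/n^2\rceil\leq5M^2/n^2$. If $k\leq n/2$ then $kn<p$, and Proposition \ref{theorem:lines} with $D=A$ and $q=t=n$ gives $n^2/4\leq k^2n$, that is, $k\geq n^{1/2}/2$. If $k>n/2$ then the last inequality is trivial. Hence $M^2\geq n^{5/2}/10$. \qed

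\section{The real case}\label{section:real}

To pass the exponent $5/4$ we use third moments, an idea of Schoen and Shkredov \cite{SS} that was developed in \cite{Li,LRN} and applied to $A(A+1)$ in \cite{JRN}. We keep the outline of \cite{JRN} but make two simplifications. Proposition \ref{theorem:lines} replaces the Szemer\'edi--Trotter theorem. A direct use of H\"older's inequality replaces Li's lemma, the energies of order $3/2$ and the dyadic decompositions.

For finite sets $X,Y$ of nonzero elements, let $r_{X/Y}(\lambda)$ be the number of pairs $(x,y)\in X\times Y$ with $x/y=\lambda$. Write
$$E_j(X,Y)=\sum_\lambda r_{X/Y}(\lambda)^j,\qquad L=1+\log n.$$
The order of $\mathbb{R}$ plays no part, and this section is valid in any field with $n^2<p$.

\subsection{Bounding the multiplicity of ratios}

The next lemma is a version for ratios of the multiplicity bound in \cite[Section 3.1]{JRN}. The substitution $A\mapsto-A-1$ in its proof also comes from that paper.

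\begin{lemma}\label{theorem:third}
For every finite set $B$ of nonzero elements,
$$E_3(A,B)+E_3(A+1,B)\ll\frac{M^2|B|^2L}{n}.$$
\end{lemma}

\begin{proof}
Fix an integer $t$ with $1\leq t\leq\min(n,|B|)$, and let $q_t$ be the number of $\lambda$ with $r_{A/B}(\lambda)\geq t$. Let
$$P=\{(1/b,\,s/b):b\in B,\ s\in S\},\qquad\text{so that}\quad |P|=M|B|.$$
For $d\in A$, the line $y=d(x+\lambda)$ contains the point $(1/b,\,d(a+1)/b)$ of $P$ whenever $(a,b)\in A\times B$ and $a/b=\lambda$. So for each $d\in A$ we have $q_t$ lines of slope $d$ that contain at least $t$ points of $P$.

Put $k=\lceil4|P|/t^2\rceil$. Each of $t^2$, $nt$ and $q_tt$ is at most $n|B|\leq|P|$. Therefore
$$k\leq5|P|/t^2\qquad\text{and}\qquad\max(n,q_t)\leq|P|/t\leq kt.$$
If $\min(n,q_t)\leq2k$, it follows that $nq_t\leq2k^2t$. Otherwise $kt<n^2<p$, and Proposition \ref{theorem:lines} gives $nq_t\leq4k^2t$. In both cases $q_t\leq100|P|^2/(nt^3)$, and so
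$$E_3(A,B)=\sum_{t=1}^{\min(n,|B|)}\big(t^3-(t-1)^3\big)q_t\ll\frac{|P|^2}{n}\sum_{t=1}^n\frac1t\leq\frac{M^2|B|^2L}{n}.$$

The set $A'=-A-1$ also avoids $0$ and $-1$, and $A'(A'+1)=S$. So the same bound holds for $E_3(A',B)$, which equals $E_3(A+1,B)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{theorem:real}}

Write $B=A+1$, so that $S=AB$, and put $\alpha=r_{A/A}$ and $\beta=r_{B/B}$. Define two functions on $S\times S$ by
\begin{align*}
v(s,s')&=\big|\{(a,a',b)\in A\times A\times B:\ ab=s,\ a'b=s'\}\big|,\\
w(s,s')&=\beta(s/s').
\end{align*}
The triples counted by $v$ are those behind Li's lemma, and they are weighted in a similar way in \cite{zhi}. Since $(vw)^3=v^2\cdot vw^2\cdot w$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Big(\sum vw\Big)^3\leq\Big(\sum v^2\Big)\Big(\sum vw^2\Big)\Big(\sum w\Big),
\end{equation}
with all sums taken over $S\times S$. It remains to estimate the four sums.

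Each triple $(a,a',b)$ is counted by exactly one $v(s,s')$, and then $s/s'=a/a'$. Hence
$$\sum vw^j=n\sum_\lambda\alpha(\lambda)\beta(\lambda)^j\qquad(j=1,2).$$
The sum $\sum_\lambda\alpha(\lambda)\beta(\lambda)$ counts the solutions of $ab=a'b'$ with $a,a'\in A$ and $b,b'\in B$. By Cauchy--Schwarz there are at least $n^4/M$ of them, so
$$\sum vw\geq n^5/M.$$

Two triples $(a_1,a_1',b_1)$ and $(a_2,a_2',b_2)$ give the same pair $(s,s')$ exactly when $a_1/a_2=a_1'/a_2'=b_2/b_1$. Thus $\sum v^2=\sum_\lambda\alpha(\lambda)^2\beta(\lambda)$. Both $\alpha^2\beta$ and $\alpha\beta^2$ are at most $\alpha^3+\beta^3$, whose sum over $\lambda$ is $E_3(A,A)+E_3(B,B)$. So Lemma \ref{theorem:third} gives
$$\sum v^2\ll M^2nL\qquad\text{and}\qquad\sum vw^2\ll M^2n^2L.$$

Finally, $\sum w$ counts the solutions of $b/s=b'/s'$ with $b,b'\in B$ and $s,s'\in S$. By Cauchy--Schwarz and Lemma \ref{theorem:third},
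$$\sum w=E_2(B,S)\leq\big(E_1(B,S)E_3(B,S)\big)^{1/2}\ll\left(nM\cdot\frac{M^4L}{n}\right)^{1/2}=M^{5/2}L^{1/2}.$$

Substituting these bounds into (\ref{eq:holder}) yields $n^{15}/M^3\ll M^{13/2}n^3L^{5/2}$. That is, $n^{24}\ll M^{19}L^5$, which is Theorem \ref{theorem:real}. \qed

\end{document}
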